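\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\cB{{\mathcal B}}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cV{{\mathcal V}}
\newcommand\bH{{\mathbf H}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Dirac systems for Watson transforms]{Dirac systems for
Watson transforms and for the semi-local Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burnol obtained the cosine and sine transforms as the scattering of
Dirac systems whose potentials are built from Fredholm determinants.
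We give a necessary and sufficient condition for an arbitrary Watson
transform to be the scattering of a Dirac system on the line which
expands its Sonine spaces. The system is unique. For a real kernel its
potential, in general a distribution, is given by regularized
determinants. The condition holds whenever the truncated transforms are
compact, hence for Gamma factors multiplied by finitely many Euler
factors. If the expansion is not required and half-lines are allowed,
the exact condition is that one Sonine space be non-zero.
\end{abstract}

\maketitle

\section{Abridged version}

In \cite{Bu03}, which builds on Dyson's work \cite{Dy}, Burnol
presented the cosine and sine transforms as the scattering attached to
the following system on the real line:
\begin{subequations}
\begin{gather}
\alpha'=-\mu\alpha-\gamma\beta,\qquad
\beta'=\mu\beta+\gamma\alpha,\label{eq:dirac}\\
\mu(u)=\frac{d}{du}\log\frac{\det(1+F_u)}{\det(1-F_u)}.\label{eq:burnol}
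\end{gather}
\end{subequations}
Here $F_u$ is the compression of the transform to $(0,e^u)$. The Hankel
transform of order zero is treated in \cite{Bu06}. Suzuki carried the
method over to quotients of shifted xi-functions \cite{Su12}, and then
to unimodular multipliers \cite{Su20}. This last is the most general
extension known to us. It asks that the multiplier have a meromorphic
continuation and be H\"older at the origin, and that the compressions
have norm less than $1$. It also makes several hypotheses on the
solutions of the associated integral equations: differentiability,
existence and non-vanishing of end-point values, and a positivity
condition. As for \eqref{eq:burnol}, it loses its meaning as soon as one
Euler factor is joined to the Gamma factor. We shall determine exactly
which transforms come from a Dirac system, and compute the potential.

Let $\hat f(z)=\int f(x)e^{izx}dx$ and $T_tf=f(\cdot-t)$, and let $P_u$
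be the projection onto $L_u=L^2(-\infty,u)$. Any measurable $\chi$ with
$|\chi|=1$ defines a \emph{Watson transform}, the antiunitary involution
$K$ of $L^2(\RR)$ given by
\[
\widehat{Kf}=\chi\,\overline{\hat f},\qquad
Kf(x)=\int k(x+y)\overline{f(y)}\,dy,\qquad \hat k=\chi .
\]
When the distribution $k$ is real we also use the linear operator
$Ff=K\bar f$. If $k(x)=e^{x/2}\kappa(e^x)$, an exponential change of
variable turns $F$ into the transform of $L^2(0,\infty)$ with kernel
$\kappa(yy')$. The cosine transform has $\kappa(y)=2\cos2\pi y$. We put
$K_u=P_uKP_u$ and $F_u=P_uFP_u$. The \emph{Sonine space} $\cV_u$
consists of the $w$ such that $w$ and $Kw$ vanish on $(-\infty,u)$.
Finally, the spectral theorem in $L_u$ defines
\begin{equation}\label{eq:N}
N(u)=\big\langle(1-K_u^2)^{-1}e^x,e^x\big\rangle_{L_u}\in(0,+\infty].
\end{equation}

Distributions have to be admitted as potentials. So by a \emph{Dirac
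system} on an interval we mean an equation
\[
JY'=zHY,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
where $H$ is real, positive definite, locally integrable, and
$\det H=1$. For $H=\diag(e^{-2h},e^{2h})$, $Y=(e^h\alpha,e^{-h}\beta)$
and $z=-\gamma$, this is \eqref{eq:dirac} with $\mu=h'$. We write $\cD$
for a self-adjoint realization of $H^{-1}J\,d/dx$ in $L^2(H)$. Since
$\tr H\ge2$, an infinite end-point is in the limit point case
\cite{Re}: for non-real $z$ the solutions square integrable near it form
a line, and it contributes nothing to Green's formula. On $\RR$ the
operator $\cD$ is therefore unique.

A \emph{frame} is a measurable $v$ with $Jv=iHv$ and $v^*Hv=1$. It is
determined up to a phase and is the polarization of the waves moving to
the right. We say that $K$ is the \emph{scattering operator} of a system
on $(-\infty,b)$ if, for some frame and all $f\in L^2(\RR)$,
\begin{equation}\label{eq:wave}
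\Omega f=\lim_{t\to-\infty}e^{-it\cD}\big((T_tf)\,v\big)
\ \text{ exists, and }\ \Omega Kf=\overline{\Omega f}.
\end{equation}
Conjugation reverses time. So \eqref{eq:wave} says that the wave
arriving from $-\infty$ with profile $f$ returns with profile
$\overline{Kf}$, which is $Ff$ when $k$ is real. We call the system
\emph{minimal} if $b=+\infty$, $\Omega$ is unitary, and
$\Omega\cV_u=L^2(H;(u,\infty))$ for every $u$. This is the isometric
expansion of the Sonine spaces, which \cite{Bu03} gives for the cosine
transform. Our results are the following.

\begin{itemize}
\item $K$ is the scattering operator of a minimal system if and only if
$N$ is finite and locally absolutely continuous, and the system is then
unique. It suffices that $\|K_u\|<1$ for all $u$, or that all $K_u$ be
compact (Theorem~\ref{thm:main}). No regularity of $\chi$ is assumed.
\item For real $k$ this system is \eqref{eq:dirac}, and a regularized
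form of \eqref{eq:burnol} always holds (Theorem~\ref{thm:det}).
\item This applies to Gamma factors times finite Euler products, in
particular to the semi-local Fourier transform of Connes \cite{Co}
(Theorem~\ref{thm:arith}).
\item $K$ is the scattering operator of some system, minimal or not, on
some interval $(-\infty,b)$ if and only if one of its Sonine spaces is
non-zero (Theorem~\ref{thm:all}).
\end{itemize}

Several ingredients are borrowed. Section~\ref{sec:chain} constructs a
triangular model, in the manner of Liv\v sic, Brodski\u\i\ and
de~Branges \cite{dB}. The quantity \eqref{eq:N} and the passage through
$\rho\chi$, $\rho\uparrow1$, come from Adamjan, Arov and Krein
\cite{AAK}. Similar chains of subspaces serve for inverse scattering in
\cite{KPVY} and, in the discrete case, in \cite{GKPY}, where
Arov regularity plays the part of minimality. In the continuous case such
chains lead a priori only to canonical systems, possibly degenerate, and
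the main point is to obtain a Dirac system. The role of a Muckenhoupt
bound in this matter was found by Bessonov \cite{Be} for the spectral
problem on a half-line; see also \cite{MP}. For the direct problem and
its wave operators we refer to Bessonov and Denisov \cite{BD}.

\section{The differential system of a chain of subspaces}\label{sec:chain}

Let $D$ be self-adjoint in a Hilbert space $\cH$, with inner product
linear in the first variable. Let $T_t=e^{itD}$, and let $C$ be a
conjugation commuting with $D$, so that $CT_t=T_{-t}C$. For $u$ in an
open interval $U$, suppose given closed subspaces $\cN_u$, with
projections $\Pi_u$, and closed operators $D_u\subset D$ acting in
$\cN_u$ and densely defined there. Both families are increasing and
$C$-invariant. For $I=(r,u]$ put $E_I=\Pi_u-\Pi_r$. We speak of a
\emph{chain} when the following hold.
\begin{enumerate}
\item[(C1)] $\cN_{u+\tau}$ is the closed span of the $T_t\cN_u$,
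$|t|\le\tau$.
\item[(C2)] $\ker(D_u^*-i)=\CC\psi_u$ with $\psi_u\ne0$, and
$\Pi_rT_t\psi_u=e^{-t}\psi_r$ for $|t|\le u-r$. The function
$N(u)=\|\psi_u\|^2$ is continuous.
\item[(C3)] $\|E_IW\|\le\lambda(I)\|E_IDW\|$ for $W\in\dom D_u$, where
$\lambda(I)\to0$ as $|I|\to0$, uniformly on compact parts of $U$.
\end{enumerate}
By (C2), $e^{-2u}N(u)$ is non-decreasing. Hence $\cN_u$ increases
strictly.

\subsection*{Boundary values}
The space $\cB_u=\dom D_u^*/\dom D_u$ has the basis $\psi_u,C\psi_u$ and
carries the non-degenerate form
$\omega_u(W,W')=\langle D_u^*W,W'\rangle-\langle W,D_u^*W'\rangle$. If
$W\in\dom D_u^*$ and $r\le u$, then $\Pi_rW\in\dom D_r^*$ and
$D_r^*\Pi_rW=\Pi_rD_u^*W$, because $D_r\subset D_u$. The same is true
for $W\in\dom D$. Let $W[r]$ be the class of $\Pi_rW$ in $\cB_r$. Then
\begin{equation}\label{eq:green}
\omega_u(W[u],W'[u])-\omega_r(W[r],W'[r])
=\langle E_ID_u^*W,W'\rangle-\langle E_IW,D_u^*W'\rangle .
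\end{equation}

We claim that \emph{$E_ID$ maps $\dom D_u$ onto $E_I\cH$, with kernel
$\dom D_r$.} The claim for two adjacent intervals implies it for their
union, so we may assume $\lambda=\lambda(I)<\frac12$. If $E_IDW=0$, then
$W\in\cN_r$ by (C3). Formula \eqref{eq:green} with $W'=\psi_u$ and
$W'=C\psi_u$ gives $W[r]=0$, that is, $W\in\dom D_r$. Next let
$G\in E_I\cH$. The range of $D_u-i$ is $\cN_u\ominus\CC C\psi_u$, and we
bring $G$ into it by adding a multiple of $C\psi_r$. Applying
$(D_u-i)^{-1}$ to the result defines a linear map $S$ into $\dom D_u$
with $E_IDSG=G+iE_ISG$. By (C3), $\|E_IS\|\le\lambda/(1-\lambda)<1$. So
$E_IDS$ is onto, which proves the claim.

It follows that for $c\in\cB_u$ there is $W\in\dom D_u^*$, unique modulo
$\dom D_r$, with $W[u]=c$ and $E_ID_u^*W=0$. Put $\xi_c(I)=E_IW$. The
maps $c\mapsto W[r]$ from $\cB_u$ to $\cB_r$ are transitive and commute
with $C$, and by \eqref{eq:green} they preserve $\omega$. We use them to
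identify all the $\cB_u$. On the vectors fixed by $C$ the form $\omega$
is real symplectic. So we may identify this common space with $\CC^2$,
in such a way that $C$ is complex conjugation and $\omega(Y,Z)=Z^*JY$.
Then $\xi_c(I)$ is linear in $c$, additive in $I$, and
$C\xi_c=\xi_{\bar c}$. For all $W\in\dom D_u^*$, \eqref{eq:green} and
(C3) give
\begin{subequations}
\begin{gather}
c^*J\big(W[u]-W[r]\big)=\langle D_u^*W,\xi_c(I)\rangle,\label{eq:ode}\\
\|E_IW-\xi_{W[u]}(I)\|\le\lambda(I)\,\|E_ID_u^*W\|.\label{eq:approx}
\end{gather}
\end{subequations}

\subsection*{The Hamiltonian}
Define real non-negative matrices $\bH(I)$, additive in $I$, by
$c'^*\bH(I)c=\langle\xi_c(I),\xi_{c'}(I)\rangle$. Let
$\psi(x)=\psi_x[x]$. It is locally bounded by \eqref{eq:ode}, and
$\psi^*J\psi=2iN$. So $\Re\psi,\Im\psi$ is a basis of $\RR^2$, bounded
and with bounded inverse on compact sets. By \eqref{eq:approx},
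$\|\xi_{\psi(u)}(I)\|\le(1+\lambda(I))\|E_I\psi_u\|$. Hence, for short
intervals in a compact set,
\begin{equation}\label{eq:dom}
\tr\bH(I)\le\mathrm{const}\cdot\big(N(u)-N(r)\big).
\end{equation}
Thus $\bH$ is a matrix measure without atoms, and by \eqref{eq:ode} each
function $W[\cdot]$ is continuous.

The map $c\,1_I\mapsto\xi_c(I)$ extends to an isometry $\Xi$ from
$L^2(\bH)$ into $\cH$. Apply \eqref{eq:approx} to the pieces of a fine
partition of $I$ and sum the squares. In the limit this gives
$E_IW=\Xi(1_IW[\cdot])$. As $\dom D_u^*$ is dense in $\cN_u$, the range
of $\Xi$ is the closed span $\cH_0$ of the spaces $E_I\cH$. Put
$\Omega=\Xi^*$. On $(\inf U,u]\cap U$ we then have $\Omega W=W[\cdot]$,
and \eqref{eq:ode} reads
\begin{equation}\label{eq:can}
J\,d(\Omega W)=d\bH\;\Omega D_u^*W .
\end{equation}

\subsection*{The determinant}
Let $H$ be the density of the absolutely continuous part of $\bH$. We
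show that $\det H=1$ almost everywhere.

By (C1), $\|\Pi_rT_tW\|\le\|\Pi_{r+|t|}W\|$. Take
$W=c_1\psi_u+c_2C\psi_u$ and $Y=W[r]$, where $r<u$ is a point at which
$\bH$ has the derivative $H(r)$. By (C2),
$\Pi_rT_tW=c_1e^{-t}\psi_r+c_2e^tC\psi_r$. After subtracting
$\|\Pi_rW\|^2$ from the squares of both sides we obtain
\[
2t\,(|c_2|^2-|c_1|^2)N(r)\le|t|\,Y^*H(r)Y+o(t).
\]
The left side is $it\,Y^*JY$, and $Y$ is arbitrary in $\CC^2$. So
$H(r)\ge\pm iJ$, whence $\det H(r)\ge1$.

For the other inequality fix $r<u$ and put
$\ell(x)=\int_r^x\sqrt{\det H}$. For $W\in\dom D_r$ and $\nu>0$ let
$Y_t=(T_tW)[\cdot]$ and
\[
m(t)=\|W\|^2+\int_r^u\|(1-\Pi_x)T_tW\|^2\,d\big(e^{\nu\ell(x)}\big).
\]
We have $\frac d{dt}\|\Pi_xT_tW\|^2=iY_t(x)^*JY_t(x)$, and
$\sqrt{\det H}\,|Y^*JY|\le Y^*HY$ for every vector $Y$. An integration
by parts in $m$ now shows that
\[
|m'(t)|\le\nu\int_r^ue^{\nu\ell}\,Y_t^*HY_t\,dx\le\nu\,m(t).
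\]
Therefore
$e^{\nu\ell(u)}\|(1-\Pi_u)T_tW\|^2\le m(t)\le e^{\nu|t|}\|W\|^2$.
Letting $\nu\to\infty$ we find $T_t\cN_r\subset\cN_u$ for
$|t|<\ell(u)$. By (C1) and the strict increase of the chain,
$\ell(u)\le u-r$. So $\det H\le1$.

\subsection*{Absolute continuity}
By \eqref{eq:can} and the claim, the best constant in (C3) is the norm
of the operator $V_IG(x)=J\int_x^ud\bH\,G$ in $L^2(\bH;I)$. The
Cauchy--Schwarz inequality gives $\|V_I\|\le\tr\bH(I)$. Moreover
$(V_I-V_I^*)G=J\int_Id\bH\,G$. On constants this acts as $J\bH(I)$,
whose eigenvalues are $\pm i\sqrt{\det\bH(I)}$. Hence
\begin{equation}\label{eq:V}
\tfrac12\sqrt{\det\bH(I)}\le\|V_I\|\le\tr\bH(I).
\end{equation}
If $N$ is locally absolutely continuous, so is $\bH$, by
\eqref{eq:dom}. Suppose instead that $\lambda(I)\le q|I|$ on each
compact set, for some $q$. Write $\bH(I)=A+B$ with $A=\int_IH$, so that
$\det A\ge|I|^2$. Then
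\[
|I|^2(1+\tr A^{-1}B)\le\det(A+B)\le4q^2|I|^2,
\]
and so $B\le4q^2A$. Thus the singular part of $\bH$ is dominated on
every interval by an absolutely continuous measure, and it vanishes. We
have proved:

\begin{proposition}\label{prop}
Consider a chain in which $N$ is locally absolutely continuous, or in
which $\lambda(I)=O(|I|)$ on compact sets. Then $d\bH=H\,dx$ for a Dirac
system $H$ on $U$. The map $\Omega$ is unitary from $\cH_0$ onto
$L^2(H)$, and it turns $E_I$ into $1_I$ and $C$ into complex
conjugation. The function $N$ is locally absolutely continuous, and
\[
J\psi'=iH\psi,\qquad\psi^*J\psi=2iN,\qquad N'=\psi^*H\psi .
\]
If $\cH_0=\cH$, then $\cD=\Omega D\Omega^{-1}$ is a self-adjoint
realization of the system.
\end{proposition}

We turn to wave operators, assuming $\cH_0=\cH$. For any frame,
$v,\bar v$ is an $H$-orthonormal basis. If $\psi=c_+v+c_-\bar v$, then
$|c_+|^2-|c_-|^2=2N$. Fix the phase of $v$ by $c_+>0$, so that
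$c_+\ge\sqrt{2N}$. Put
\[
f_0=\sqrt2\,e^x1_{x<0},\qquad\eta_u=\sqrt2\,e^{-u}T_{-u}\psi_u,\qquad
n(u)=\|\eta_u\|^2=2e^{-2u}N(u).
\]
Suppose that $u$ tends to an infinite end-point of $U$, and that
$n(u)\to1$. As $n$ is monotone,
\[
\|\Omega T_u\eta_u-(T_uf_0)v\|^2\le n(u)+1-4e^{-2u}
\int_{\inf U}^ue^{2x}\sqrt{n(x)}\,dx\longrightarrow0 .
\]
The translates of $f_0$ span $L^2(\RR)$, and so we obtain:

\begin{lemma}\label{lem:wave}
Let $\iota:L^2(\RR)\to\cH$ be an isometry intertwining the translations
with $T_t$. If $\eta_u\to\iota f_0$ as $u$ tends to an infinite
end-point of $U$, then $e^{-it\cD}((T_tf)v)\to\Omega\iota f$ for all
$f\in L^2(\RR)$, as $t$ tends to that end-point.
\end{lemma}

\section{The system of a Watson transform}\label{sec:watson}

We shall also need multipliers with $|\chi|\le1$, for which $K$, $K_u$
and $N$ are defined by the same formulas. If $|\chi|=1$, take
$\cH=L^2(\RR)$ and $C=K$. Otherwise take $\cH=L^2(\RR;\CC^2)$, with
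$L^2(\RR)$ as first component, and
\[
\widehat{CW}=\begin{pmatrix}\chi&\sqrt{1-|\chi|^2}\\
\sqrt{1-|\chi|^2}&-\bar\chi\end{pmatrix}\overline{\widehat W}.
\]
In both cases $D=i\,d/dx$, and for $f,g\in L^2(\RR)$
\begin{equation}\label{eq:norm}
\|f+Cg\|^2=\|f\|^2+\|g\|^2+2\Re\langle g,Kf\rangle .
\end{equation}
Let $\cN_u$ be the closure of $L_u+CL_u$; when $|\chi|=1$ it is
$\cV_u^\perp$. Let $D_u$ be the closure of the restriction of $D$ to the
vectors $f+Cg$ with $f,g\in C_c^\infty(-\infty,u)$. Property (C1) is
clear.

A vector $W\in\cN_u$ lies in $\ker(D_u^*-i)$ exactly when $w=P_uW$ and
$\tilde w=P_uCW$ satisfy $w'=w$ and $\tilde w'=-\tilde w$. As
$\tilde w\in L_u$, this forces $\tilde w=0$. So $W$ represents a
multiple of the functional
\begin{equation}\label{eq:fun}
f+Cg\longmapsto\int f(x)e^x\,dx\qquad(f,g\in L_u).
\end{equation}
The minimum of \eqref{eq:norm} over $g\in L_u$ is
$\|f\|^2-\|K_uf\|^2$. Hence the squared norm of \eqref{eq:fun} is the
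number \eqref{eq:N}, and $\ker(D_u^*-i)\neq0$ if and only if
$N(u)<\infty$. In that case we let $\psi_u$ represent \eqref{eq:fun}.
Then (C2) holds as soon as $N$ is finite and continuous.

\subsection*{Strict contractions}
Assume $\|K_u\|<1$ for all $u$. Since $K_u$ is strongly continuous in
$u$, $N$ is finite and continuous. For $f,g\in L_u$, the number
$\|E_I(f+Cg)\|$ is the distance from $f+Cg$ to $\cN_r$. By
\eqref{eq:norm} its square lies between $1-\|K_u\|$ and $1+\|K_u\|$
times $\int_I(|f|^2+|g|^2)$. Also $\int_I|f|^2\le|I|^2\int_I|f'|^2$ when
$f(u)=0$. So (C3) holds with
\begin{equation}\label{eq:strict}
\lambda(I)=\Big(\frac{1+\|K_u\|}{1-\|K_u\|}\Big)^{1/2}|I| ,
\end{equation}
and Proposition~\ref{prop} applies.

We need a second bound, which does not involve $\|K_u\|$. Put
$\Delta(I)=N(u)/N(r)-1$. We claim that
\begin{equation}\label{eq:Delta}
\text{(C3) holds with }\lambda(I)=3\Delta(I)\text{ whenever }
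\Delta(I)<\tfrac1{12}.
\end{equation}
Choose the symplectic coordinates so that $\psi(r)=\sqrt{N(r)}\,(1,-i)$,
and let $m(x)=\int_r^x\tr H$. Gronwall's inequality gives
$|\psi(x)-\psi(r)|\le(e^{m(x)}-1)\sqrt{2N(r)}$. The constant $\psi(r)$
has squared norm $N(r)m(x)$ in $L^2(H;(r,x))$. So, as long as
$m(x)\le\frac14$,
\[
N(x)-N(r)\ge N(r)\,m(x)\big(1-\sqrt2(e^{1/4}-1)\big)^2
\ge\tfrac13N(r)\,m(x).
\]
If $\Delta(I)<\frac1{12}$, then $m$ cannot reach $\frac14$ on $I$, and
$m(u)\le3\Delta(I)$. Now \eqref{eq:V} yields \eqref{eq:Delta}.

\subsection*{The general case}
Let $|\chi|=1$, and let $N$ be finite and locally absolutely continuous.
For $0<\rho<1$ the multiplier $\rho\chi$ falls under the preceding case,
and its function $N_\rho$ increases to $N$ as $\rho\uparrow1$. Its form
\eqref{eq:norm} equals $\rho\|f+Kg\|^2+(1-\rho)(\|f\|^2+\|g\|^2)$. For
fixed $f,g$, the infimum of this form under modifications of $f$ and $g$
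by elements of $L_r$ therefore tends to $\|E_I(f+Kg)\|^2$. So
\eqref{eq:Delta} passes to the limit, first for test functions and then
on $\dom D_u$. We have a chain, and Proposition~\ref{prop} applies.

The spaces $\cV_u$ are non-zero, because $\cN_u$ increases strictly. Let
$\cM$ be the space of those $w\in L^2(0,\infty)$ for which $Kw$ vanishes
near $-\infty$. It is the union of the spaces $T_{-u}\cV_u$, which
increase as $u\to-\infty$. It is non-zero and stable under $T_t$ for
$t\ge0$. If $w\in\cM$ and $\hat w=\theta\hat w_1$ with $\theta$ inner
and $\hat w_1$ outer, then $\widehat{Kw_1}=\theta\widehat{Kw}$, so
$w_1\in\cM$. By the Beurling--Lax theorem $\cM$ is dense in
$L^2(0,\infty)$.

This has two consequences. First, $\bigcup\cV_u$ contains $\cM$ and is
translation invariant, so it is dense. As $\bigcup\cN_u$ is dense too,
$\cH_0=\cH$. Second, the projections onto $T_{-u}\cN_u$ tend strongly to
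$P_0$ as $u\to-\infty$. For $u\le0$, \eqref{eq:fun} shows that $\eta_u$
is the projection of $\eta_0$ onto $T_{-u}\cN_u$. So
$\eta_u\to P_0\eta_0=f_0$. By Lemma~\ref{lem:wave}, with $\iota$ the
identity, $\Omega$ is the wave operator \eqref{eq:wave}. Thus $K$ is the
scattering operator of a minimal system.

\subsection*{Converse and uniqueness}
Let $K$ be the scattering operator of a minimal system. Then
$\Omega T_t=e^{it\cD}\Omega$ and $\Omega\cN_u=L^2(H;(-\infty,u))$. Let
$\psi\neq0$ solve $J\psi'=iH\psi$ and be square integrable near
$-\infty$. By Green's formula, $\Omega^{-1}(\psi1_{x<u})$ is a non-zero
element of $\ker(D_u^*-i)$. So $N(u)<\infty$, and $\psi$ can be
normalized so that this element is $\psi_u$ for all $u$. Putting
$M(u)=\langle\psi_u,C\psi_u\rangle$ we get
\begin{equation}\label{eq:NM}
N(u)=\int_{-\infty}^u\psi^*H\psi,\qquad
M(u)=\int_{-\infty}^u\psi^{\top}H\psi,\qquad\psi^*J\psi=2iN .
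\end{equation}
In particular $N$ is locally absolutely continuous.

Let $\tilde H,\tilde\psi$ belong to a second minimal system, and define
a real matrix $G(x)$ by $G\psi=\tilde\psi$. It is locally absolutely
continuous. Since $N$ and $M$ depend only on $K$, \eqref{eq:NM} gives
$\det G=1$ and $G^\top\tilde HG=H$. Multiplying
$J\tilde\psi'=i\tilde H\tilde\psi$ by $G^\top$ leaves
$G^\top JG'\psi=0$. Hence $G'=0$.

\subsection*{Compact compressions}
Suppose that all $K_u$ are compact. We use a translation argument in the
spirit of \cite{AB}. If $\|K_u\|=1$, some $f\ne0$ in $L_u$ has
$Kf\in L_u$. The functions $T_tf$, $0<t<1$, are linearly independent,
and they lie in $L_{u+1}$ together with their transforms $T_{-t}Kf$. So
they are all fixed by the compact operator $K_{u+1}^2$, which is absurd.

With \eqref{eq:V} and \eqref{eq:strict}, this completes the proof of our
main result.

\begin{theorem}\label{thm:main}
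Let $K$ be any Watson transform.
\begin{enumerate}
\item $K$ is the scattering operator of a minimal Dirac system if and
only if $N$ is finite and locally absolutely continuous on $\RR$. The
system is then unique, up to $H\mapsto G^\top HG$ with a constant
$G\in SL_2(\RR)$.
\item The condition holds if $\|K_u\|<1$ for all $u$. In that case, for
every bounded interval $I\subset(-\infty,u)$,
\[
\det\Big(\frac1{|I|}\int_IH\Big)\le4\,\frac{1+\|K_u\|}{1-\|K_u\|}.
\]
\item If all $K_u$ are compact, then $\|K_u\|<1$ for all $u$.
\end{enumerate}
\end{theorem}

\section{The potential and the Fredholm determinants}

Let $k$ be real. We assume either that $|\chi|=1$ and the condition of
Theorem~\ref{thm:main} holds, or that $|\chi|\le1$ and all $K_u$ are
strict contractions. Put
$N_\pm(u)=\langle(1\pm F_u)^{-1}e^x,e^x\rangle_{L_u}$.

Pointwise conjugation in $\cH$ commutes with $C$ and fixes $\psi_u$. So
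$M(u)=\langle\psi_u,C\psi_u\rangle$ is real, and $\psi_u\pm C\psi_u$
lies in the closure of the space of vectors $f\pm C\bar f$, $f\in L_u$.
On that space it represents the functional $2\int fe^x$, and the squared
norm is $2\langle(1\pm F_u)f,f\rangle$. It follows that $N\pm M=N_\pm$.

Write $\psi=(X_1-iX_2)/\sqrt2$ with real $X_1,X_2$, and put
$p_\pm=\sqrt{N_\pm'}$. From $N'=\psi^*H\psi$ and $M'=\psi^\top H\psi$ we
get
\[
X_1^\top HX_1=p_+^2,\qquad X_2^\top HX_2=p_-^2,\qquad X_1^\top HX_2=0 .
\]
Also $JX_1'=HX_2$, $JX_2'=-HX_1$ and $\det(X_1,X_2)=2N$. So
$X_j^\top JX_j'=0$, and each $X_j$ has a fixed direction. With these
directions as axes, $H=\diag(e^{-2h},e^{2h})$, $X_1=(e^hp_+,0)$ and
$X_2=(0,e^{-h}p_-)$. Therefore $p_+p_-=2N$ and $(e^hp_+)'=e^hp_-$, which
gives
\begin{equation}\label{eq:h}
h=-\log p_++\int\frac{p_-^2}{N_++N_-}\,du .
\end{equation}
The frame of Lemma~\ref{lem:wave} is $(e^h,-ie^{-h})/\sqrt2$. In the
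variables $(\alpha,\beta)$ it is constant, so no phase correction is
involved.

\subsection*{Smooth kernels}
Let $k$ be a Schwartz function and $\|F_u\|<1$ for all $u$. The
following computation is essentially that of \cite{Bu03}. Put
$g_\pm=(1\pm F_u)^{-1}e^x$ and
$\varphi_\pm=(1\pm F_u)^{-1}k(\cdot+u)$, and let $\pi_\pm(u)$ be the
value of $g_\pm$ at $x=u$. Differentiating the equation for $g_\pm$ in
$u$, and then in $x$ with an integration by parts, we find
\[
\partial_ug_\pm=\mp\pi_\pm\varphi_\pm,\qquad
\partial_xg_\pm=g_\mp\mp\pi_\pm\varphi_\mp .
\]
The first identity gives $N_\pm'=\pi_\pm^2$. The $\pi_\pm$ do not
vanish, since $p_+p_-=2N$, and they are equivalent to $e^u$ at
$-\infty$. So $\pi_\pm=p_\pm$. The sum of the two identities at $x=u$ is
$p_+'=p_--(\varphi_+(u)+\varphi_-(u))p_+$. Hence
$h'=\varphi_+(u)+\varphi_-(u)$. Since
$\frac d{du}\log\det(1\pm F_u)=\pm\varphi_\pm(u)$, this is
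\eqref{eq:burnol}.

\subsection*{Passage to the limit}
Consider kernels $k_j$ and $k$ satisfying the assumptions of this
section, with $N_\pm^{(j)}\to N_\pm$ pointwise. We claim that
$h_j'\to h'$ as distributions.

The convergence of $N_\pm^{(j)}$ is locally uniform, as these functions
are monotone and the limits are continuous. On a bounded interval $I$
the $p_\pm^{(j)}$ are bounded in $L^2$. Let $q_\pm$ be their weak limits
along a subsequence. For each subinterval $I'$, lower semicontinuity and
the Cauchy--Schwarz inequality give
\[
\int_{I'}q_\pm^2\le\int_{I'}p_\pm^2,\qquad
\int_{I'}q_+\int_{I'}q_-\ge\Big(\int_{I'}\sqrt{2N}\Big)^2 .
\]
Shrinking $I'$ we get $0\le q_\pm\le p_\pm$ and $q_+q_-\ge p_+p_-$. So
$q_\pm=p_\pm$. As the norms converge, $p_\pm^{(j)}\to p_\pm$ in
$L^2(I)$. Moreover
$|\log p_+^{(j)}|\le p_+^{(j)}+p_-^{(j)}+\mathrm{const}$ on $I$. So both
terms of \eqref{eq:h} converge in $L^1(I)$, and the claim follows.

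Fix a smooth probability density $\vartheta$ supported in $(0,1)$. The
function
\[
k_\varepsilon(x)=e^{-\varepsilon x^2}\int k(x-\varepsilon y)\,
\vartheta(y)\,dy
\]
is real and in the Schwartz class, and $|\hat k_\varepsilon|\le1$. Its
compression $F_u^\varepsilon$ is an average of the operators
$e^{i\xi x}(P_uT_y)F_ue^{i\xi x}$, $y\ge0$, with respect to a
probability measure which concentrates at $\xi=y=0$. Hence
$\|F_u^\varepsilon\|\le\|F_u\|$, and $F_u^\varepsilon\to F_u$ strongly.
If $F_u$ is in a Schatten class $S_p$, the bound and the convergence
also hold in the norm of $S_p$.

For $\rho<1$, the functions $N_\pm$ of $\rho k_\varepsilon$ therefore
tend to those of $\rho k$. The same holds for $\rho=1$ if
$\|F_u\|<1$. As $\rho\uparrow1$, the functions $N_\pm$ of $\rho k$ tend
to those of $k$, by the spectral theorem. Finally, for $A$ of trace
class,
\[
\log\frac{\det(1+A)}{\det(1-A)}=2\tr A+
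\log\frac{\det_3(1+A)}{\det_3(1-A)} ,
\]
where the regularized determinant $\det_3$ is continuous on $S_3$
\cite[Ch.~9]{Si}; and
$\frac d{du}\tr F_u^\varepsilon=k_\varepsilon(2u)$. Together these facts
give:

\begin{theorem}\label{thm:det}
Let $K$ be a Watson transform with real kernel which satisfies the
condition of Theorem~\ref{thm:main}. Its minimal system is
\eqref{eq:dirac}, with $\mu=h'$ and $h$ given by \eqref{eq:h}. In the
sense of distributions,
\[
\mu(u)=\lim_{\rho\uparrow1}\ \lim_{\varepsilon\downarrow0}\
\frac d{du}\log\frac{\det(1+\rho F_u^\varepsilon)}
{\det(1-\rho F_u^\varepsilon)} .
\]
If $\|F_u\|<1$ for all $u$, one may put $\rho=1$. If all $F_u$ are in
$S_3$, then
\begin{equation}\label{eq:det3}
\mu(u)=2k(2u)+\frac d{du}\log\frac{\det_3(1+F_u)}{\det_3(1-F_u)} .
\end{equation}
If all $F_u$ are of trace class, then \eqref{eq:burnol} holds.
\end{theorem}

In particular the systems of \cite{Bu03} are the minimal systems of the
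cosine and sine transforms.

\section{Complements}

\subsection*{Gamma factors and Euler factors}
Suppose that $\chi$ extends to a bounded holomorphic function in a strip
$0<\Im z<c'$, and tends to $0$ at both ends of a line $\Im z=c$ inside
it. A shift of contour gives $K_u=e^{cx}K_u^{(c)}e^{cx}$, where
$K^{(c)}$ has the multiplier $\chi(\cdot+ic)$. A Hankel operator whose
symbol is continuous and vanishes at infinity is compact (Hartman), and
$e^{cx}$ is bounded on $(-\infty,u)$. So all $K_u$ are compact.

Put $s=\frac12-iz$, and consider the finite products
\begin{equation}\label{eq:Lambda}
\Lambda(s)=Q^s\prod_{j=1}^{j_0}\Gamma(\lambda_js+\mu_j)
\prod_l\big(1-\alpha_lp_l^{-s}\big)^{-1},\qquad
\chi=\overline{\Lambda(1-\bar s)}\big/\Lambda(s),
\end{equation}
where $j_0\ge1$, $Q>0$, $\lambda_j>0$, $\Re\mu_j>-\lambda_j/2$, the
$p_l$ are primes, and $|\alpha_l|<\sqrt{p_l}$. In a thin strip $\chi$ is
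holomorphic, and Stirling's formula gives
$|\chi(x+iy)|\asymp|x|^{-2y\sum\lambda_j}$ for large $|x|$. So the
criterion applies. (For such compactness properties of local factors,
compare \cite{CC}.) It also applies to
$\Theta_\omega=\xi(s-\omega)/\xi(s+\omega)$, $\omega>0$, whenever this
function is inner, since it is $O(|x|^{-\omega})$ on the lines
$\Re s>1+\omega$. It is inner for $\omega\ge\frac12$, and the Riemann
hypothesis implies that it is so for all $\omega>0$; see \cite{Su12},
where the system is constructed for $\omega>1$.

Now take $\Lambda(s)=\pi^{-s/2}\Gamma(s/2)\prod_{p\in S}(1-p^{-s})^{-1}$
for a finite set $S$ of primes. This gives the semi-local Fourier
transform \cite{Co}, whose Sonine spaces are studied in \cite{CCM}.
Expanding the Euler factors we obtain its kernel
\[
\kappa_S(y)=2\sum_{d,\,n}\frac{\text{M\"ob}(d)}d\cos\frac{2\pi ny}d .
\]
Here $\text{M\"ob}$ is the M\"obius function, $d$ divides
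$\prod_{p\in S}p$, and $n$ runs over the positive integers whose prime
factors are in $S$. Already for $S=\{p\}$ this is a lacunary series
whose coefficients do not tend to $0$. It is then not locally
integrable, $F_u$ is not Hilbert--Schmidt, and \eqref{eq:burnol} has no
meaning. However, on $(0,a)$ the kernel $2\cos(2\pi ryy')$ has operator
norm at most $r^{-1/2}$ and Hilbert--Schmidt norm at most $2a$. So its
norm in $S_3$ is $O(r^{-1/6})$, which is summable over the ratios
$r=n/d$. Hence $F_u\in S_3$, and we have:

\begin{theorem}\label{thm:arith}
Each multiplier \eqref{eq:Lambda}, and each inner $\Theta_\omega$,
defines the scattering operator of a unique minimal Dirac system. For
the semi-local Fourier transform this system is \eqref{eq:dirac}, with
\[
\mu(u)=2e^u\kappa_S(e^{2u})+\frac d{du}
\log\frac{\det_3(1+F_u)}{\det_3(1-F_u)} .
\]
\end{theorem}

\subsection*{Non-zero Sonine spaces do not suffice for minimality}
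Let $\theta_0=\Theta_1$, whose Sonine spaces are all non-zero by
Theorem~\ref{thm:arith}. Put $m=z+i(1+\theta_0)/(1-\theta_0)$, and take
for $\chi$ the inner function $\theta=(m-i)/(m+i)$. The function
$q=(1-\theta)/(1-\theta_0)=1-z/(m+i)$ satisfies $|q|\le1+|z|$ in the
upper half-plane, and $\theta\bar q=q\theta_0$ on $\RR$. So
multiplication by $q$ on the Fourier side sends mollified elements of
the Sonine spaces of $\theta_0$ into those of $\theta$. All the latter
are therefore non-zero.

The Herglotz function $-1/(m+i)$ is $O(1/y)$ at $z=iy$, so its imaginary
part $|m+i|^{-2}$ is integrable on $\RR$. Hence
$1-\theta=2i/(m+i)=\hat w_0$ for some $w_0\in L^2(0,\infty)$. As
$Kw_0=-w_0$, we have $w_0\in\cV_0$. Let $w\in\cV_u$ with $u>0$. The
integrable function
$\hat w\,\overline{\hat w_0}=\hat w-\overline{\widehat{Kw}}$ is the
Fourier transform of a function vanishing on $(-u,u)$, so its integral
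is $0$. Thus $w_0\neq0$ is orthogonal to every $\cV_u$ with $u>0$. This
is incompatible with $\Omega\cV_u=L^2(H;(u,\infty))$, and no minimal
system exists.

\subsection*{Systems which are not minimal}
Let $K$ be the scattering operator of any system on $(-\infty,b)$. The
estimate of $m(t)$ in Section~\ref{sec:chain} applies to $e^{it\cD}$ and
shows that waves travel at speed at most $1$. So $\Omega L_u$ and
$\Omega KL_u$ lie in $L^2(H;(-\infty,u))$. If all $\cV_u$ were zero, the
isometry $\Omega$ would vanish. Hence some Sonine space is non-zero.

Conversely, let $\cV_b\neq0$. After a translation we may assume $b=0$.
Choose $w=Kw\ne0$ in $\cV_0$, and write $\hat w=\theta g_0$, with $g_0$
outer and $\theta$ inner, $\theta\not\equiv-1$. Then $\chi=g/\bar g$ for
the outer function $g=(1+\theta)^2g_0$ of the Hardy space $H^2$. We
scale $g$ so that $|g(i)|=1$, and put
\[
\sigma=\frac1{2\pi}|g(z)|^2dz+\sigma_s,\qquad
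\sigma_s=\sum_{j\ge1}4^{-j}\sum_{n\in\mathbb Z}\delta_{n/2^j}.
\]
For $f\in L^2(-u,u)$ the norms $\|\hat f\|_{L^2(\sigma)}$ and $\|f\|$
are equivalent. The upper bound is the Plancherel--P\'olya inequality,
as unit intervals have bounded mass. The lower bound is Parseval's
formula for one $j$ with $2^j\pi\ge u$.

Take $\cH=L^2(\sigma)$, with $D$ the multiplication by $z$ and $C$ the
complex conjugation. For $u>0$ let $\cN_u=\{\hat f:f\in L^2(-u,u)\}$,
and let $D_u$ be the closure of $D$ on the transforms of
$C_c^\infty(-u,u)$. As in Section~\ref{sec:watson}, $\ker(D_u^*-i)$ is
spanned by the vector $\psi_u$ which represents
$\hat f\mapsto\int fe^x$. Properties (C1) and (C2) follow, the
continuity of $N$ coming from the equivalence of norms. This equivalence
also makes $\|E_I\hat f\|$ comparable to the norm of $f$ on
$\{r<|x|<u\}$, which gives (C3) with $\lambda(I)=O(|I|)$. The $\cN_u$
have zero intersection and dense union. So Proposition~\ref{prop}
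provides a Dirac operator $\cD=\Omega D\Omega^{-1}$ on $(0,\infty)$
(compare \cite{Be,MP}).

Let $\iota f$ be the element of $L^2(\sigma)$ equal to $\hat f/\bar g$
off the atoms and to $0$ on them; $\iota$ is an isometry. Let $\cM_u$ be
the space of transforms of $L^2(-2u,0)$. On $\cM_u$ both $\eta_u$ and
$\overline{g(i)}\,\iota f_0$ represent the functional
$\hat f\mapsto\sqrt2\,\hat f(-i)$. So the first is the projection of the
second onto $\cM_u$. By the theorem of Szeg\H o, Kolmogorov and Krein
\cite[Ch.~4]{DM}, the closure of $\bigcup\cM_u$ is
$\iota L_0\oplus L^2(\sigma_s)$. Hence
$\eta_u\to\overline{g(i)}\,\iota f_0$ as $u\to+\infty$. After
multiplying $v$ by $g(i)$, Lemma~\ref{lem:wave} gives
\[
\lim_{t\to+\infty}e^{-it\cD}\big((T_tf)v\big)=\Omega(\hat f/\bar g).
\]
We move the system to $(-\infty,0)$ by $Y(x)\mapsto RY(-x)$, where
$R=\diag(1,-1)$, and take the frame $R\,\overline{v(-x)}$. Apply the
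last formula to $\overline{f(-x)}$ and conjugate it. The result says
that the limit \eqref{eq:wave} for the new system exists and corresponds
to $\hat f/g$ in $L^2(\sigma)$. The conjugate of $\hat f/g$ is
$\overline{\hat f}/\bar g=\widehat{Kf}/g$. We have therefore proved:

\begin{theorem}\label{thm:all}
A Watson transform is the scattering operator of a Dirac system on some
interval $(-\infty,b)$, $b\le+\infty$, if and only if at least one of
its Sonine spaces is non-zero.
\end{theorem}

The systems just constructed have dense point spectrum. They exist also
for the cosine transform, so a transform does not determine its system
unless minimality is imposed. One case is not settled here. If all the
Sonine spaces are non-zero but $N$ is not locally absolutely continuous,
Theorem~\ref{thm:all} gives systems on half-lines and
Theorem~\ref{thm:main} excludes a minimal one. We do not know whether a
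non-minimal system on the whole line always exists.

\begin{thebibliography}{99}

\bibitem{AAK} V.~M. Adamjan, D.~Z. Arov, M.~G. Krein, \emph{Infinite
Hankel matrices and generalized Carath\'eodory--Fej\'er and I.~Schur
problems}, Funkcional. Anal. i Prilo\v zen. \textbf{2} (1968), no.~4,
1--17.

\bibitem{AB} W.~O. Amrein, A.~M. Berthier, \emph{On support properties
of $L^p$-functions and their Fourier transforms}, J. Funct. Anal.
\textbf{24} (1977), 258--267.

\bibitem{Be} R.~V. Bessonov, \emph{Sampling measures, Muckenhoupt
Hamiltonians, and triangular factorization}, Int. Math. Res. Not.
(2018).

\bibitem{BD} R.~Bessonov, S.~Denisov, \emph{Szeg\H o condition,
scattering, and vibration of Krein strings}, arXiv:2203.07132.

\bibitem{dB} L.~de~Branges, \emph{Hilbert spaces of entire functions},
Prentice-Hall, 1968.

\bibitem{Bu03} J.-F. Burnol, \emph{Des \'equations de Dirac et de
Schr\"odinger pour la transformation de Fourier}, arXiv:math/0302102.

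\bibitem{Bu06} J.-F. Burnol, \emph{Scattering, determinants,
hyperfunctions in relation to $\Gamma(1-s)/\Gamma(s)$},
arXiv:math/0602425.

\bibitem{Co} A.~Connes, \emph{Trace formula in noncommutative geometry
and the zeros of the Riemann zeta function}, Selecta Math. \textbf{5}
(1999), 29--106.

\bibitem{CC} A.~Connes, C.~Consani, \emph{Quasi-inner functions and
local factors}, J. Number Theory \textbf{226} (2021).

\bibitem{CCM} A.~Connes, C.~Consani, H.~Moscovici, \emph{Zeta zeros and
prolate wave operators}, Ann. Funct. Anal. \textbf{15} (2024).

\bibitem{DM} H.~Dym, H.~P. McKean, \emph{Gaussian processes, function
theory, and the inverse spectral problem}, Academic Press, 1976.

\bibitem{Dy} F.~J. Dyson, \emph{Fredholm determinants and inverse
scattering problems}, Comm. Math. Phys. \textbf{47} (1976), 171--183.

\bibitem{GKPY} L.~Golinskii, A.~Kheifets, F.~Peherstorfer,
P.~Yuditskii, \emph{Scattering theory for CMV matrices: uniqueness,
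Helson--Szeg\H o and strong Szeg\H o theorems}, arXiv:1008.3284.

\bibitem{KPVY} S.~Kupin, F.~Peherstorfer, A.~Volberg, P.~Yuditskii,
\emph{Inverse scattering problem for a special class of canonical
systems and non-linear Fourier integral. Part~I},
arXiv:math-ph/0511016.

\bibitem{MP} N.~Makarov, A.~Poltoratski, \emph{Etudes for the inverse
spectral problem}, J. London Math. Soc. \textbf{108} (2023).

\bibitem{Re} C.~Remling, \emph{Spectral theory of canonical systems},
De Gruyter, 2018.

\bibitem{Si} B.~Simon, \emph{Trace ideals and their applications},
2nd ed., Amer. Math. Soc., 2005.

\bibitem{Su12} M.~Suzuki, \emph{A canonical system of differential
equations arising from the Riemann zeta-function}, arXiv:1204.1827.

\bibitem{Su20} M.~Suzuki, \emph{Chains of reproducing kernel Hilbert
spaces generated by unimodular functions}, arXiv:2012.11121.

\end{thebibliography}

\end{document}
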